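\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref,geometry}
\title{The topological Erd\H{o}s--Rado theorem for countable ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\cat}{{}^{\frown}}

\begin{document}

\begin{abstract}
Let $n$ be a positive integer and let $\alpha$ be a countable ordinal. We show that if $\lambda$ is a supercompact cardinal, then every finite colouring of the $n$-element subsets of $\lambda$ takes at most $(n-1)!$ values on some subspace homeomorphic to $\alpha$. When $\alpha>\omega^{n-1}$, no ordinal achieves a smaller number. A large cardinal is needed already for triples: if for each countable $\alpha$ some ordinal achieves the bound with $n=3$, then there is an inaccessible cardinal in $L$. The positive result comes from a canonical form for colourings of all finite subsets of $\lambda$ with fewer than $\lambda$ colours.
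\end{abstract}

\maketitle

\section{Introduction}

Ramsey's theorem says that if the $n$-element subsets of a large enough set are shared among a few colours, then some sizeable subset sees only one of them. Erd\H{o}s and Rado \cite{erdosrado} showed that this survives in the transfinite: for every ordinal $\alpha$, positive integer $n$ and cardinal $\kappa$, there is an ordinal $\beta$ with $\beta\rightarrow(\alpha)^n_\kappa$.

The problem changes when ordinals carry the order topology and the homogeneous set has to be homeomorphic to $\alpha$, since its limit points can then no longer be chosen freely. The resulting relation is written $\beta\rightarrow(top\,\alpha)^n_\kappa$. Hilton \cite{hilton}, building on work of Baumgartner and Weiss \cite{baumgartner}, gave a full analysis of the exponent $n=1$. In this article we treat every finite exponent, for countable $\alpha$.

The following results set the scene. More background is given by Weiss \cite{weiss} and by Caicedo and Hilton \cite{caicedohilton}.

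\begin{enumerate}
\item\label{knownone}
$\omega_1\rightarrow(top\,\alpha)^1_{\aleph_0}$ for every countable $\alpha$, by a theorem of Friedman \cite{friedman}.
\item\label{knowntwo}
$\omega_1\rightarrow(top\,\alpha)^2_k$ for every countable $\alpha$ and finite $k$. This is the topological Baumgartner--Hajnal theorem of Schipperus \cite{schipperus}.
\item
$\omega_1\rightarrow(top\,\omega+1)^n_k$ for all finite $n$ and $k$ (see \cite{hjw}).
\item
No ordinal $\beta$ satisfies $\beta\rightarrow(top\,\omega+1)^2_{\aleph_0}$ (see \cite{weiss}). For closed copies of $\omega_1$, strong negative results on pairs have been proved in $\mathsf{ZFC}$ by Todorcevic and Zhang \cite{todorceviczhang}.
\end{enumerate}

Thus for countable $\alpha$ and finitely many colours, (\ref{knownone}) and (\ref{knowntwo}) provide homogeneous copies when $n\leq 2$. For $n\geq 3$ a single colour is too much to ask, however large $\beta$ may be (see Proposition \ref{simple}). The question is then how many colours are unavoidable. Write $\beta\rightarrow(top\,\alpha)^n_{k,t}$ if every colouring of $[\beta]^n$ with $k$ colours takes at most $t$ values on some subspace homeomorphic to $\alpha$. Our main result is as follows.

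\begin{theorem}\label{main}
Let $\alpha$ be a countable ordinal and let $n\geq 2$.
\begin{enumerate}
\item\label{mainpositive}
If $\lambda$ is supercompact, then $\lambda\rightarrow(top\,\alpha)^n_{k,(n-1)!}$ for every finite $k$.
\item\label{mainoptimal}
If $\alpha>\omega^{n-1}$, then $\beta\nrightarrow(top\,\alpha)^n_{(n-1)!,\,(n-1)!-1}$ for every ordinal $\beta$.
\item\label{mainnecessary}
If $\beta\rightarrow(top\,\omega^\omega\cdot 2+1)^3_{3,2}$ for some ordinal $\beta$, then there is an inaccessible cardinal in $L$.
\end{enumerate}
\end{theorem}

To our knowledge, no finite bound valid for all countable $\alpha$ was previously known for any $n\geq 3$, under any hypothesis. Part (\ref{mainnecessary}) shows that triples differ sharply from points and pairs. For $n\leq 2$ the optimal bound is attained at $\omega_1$ in $\mathsf{ZFC}$, whereas for $n=3$, $\mathsf{ZFC}$ (if consistent) does not prove that it is attained at any ordinal.

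We deduce part (\ref{mainpositive}) from a canonical partition theorem that handles all exponents at once and allows any number of colours below $\lambda$. It indexes a closed copy of $\alpha$ by a tree, in such a way that the colour of a finite set depends only on the levels at which its consecutive elements split. The $(n-1)!$ colours correspond to the possible orderings of these $n-1$ levels.

The same $(n-1)!$ patterns occur in Blass's theorem on definable colourings of perfect sets \cite{blass}. For arbitrary colourings, the closest results besides (\ref{knowntwo}) are those of Raghavan and Todorcevic. They used large cardinals to reduce finite colourings of pairs of reals to two colours on a copy of the rationals \cite{rtgalvin}, and found obstructions in higher exponents \cite{rthigher}. Our proof combines the end-homogeneity idea of Erd\H{o}s and Rado with a hierarchy of ultrafilters, in the spirit of Mitchell's coherent sequences \cite{mitchell}. Part (\ref{mainnecessary}) uses Jensen's global square principle and Todorcevic's minimal walks \cite{walks}.

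We do not determine the exact consistency strength of the conclusion of part (\ref{mainpositive}). Nor do we know whether $\mathsf{ZFC}$ proves that some ordinal achieves a larger finite bound depending only on $n$.

\section{Preliminaries}

\subsection{Partition relation notation}

\begin{notation}
We write $[X]^n$ and $[X]^{<\omega}$ for the sets of $n$-element and of finite subsets of $X$, and $f[X]$ for the image of $X$ under $f$. Concatenation of sequences is denoted by $\cat$, and order type by $\otp$. For an uncountable regular cardinal $\lambda$, $E^\lambda_\omega$ is the set of ordinals below $\lambda$ of cofinality $\omega$. If $z$ is a limit ordinal, then ``for all $x$ close to $z$'' means for all $x$ in some interval $(\gamma,z)$ with $\gamma<z$.
\end{notation}

Sets of ordinals carry the subspace topology. The Cantor--Bendixson derivative $X'$ of such a set consists of the non-zero $x\in X$ with $x=\sup(X\cap x)$, and $X^{(i)}$ is the $i$th iterated derivative. We call $X$ \emph{closed} if it contains the supremum of each of its non-empty subsets. Every initial segment of a closed set is homeomorphic to its order type.

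\begin{definition}
Let $S$ be a set of ordinals, let $\alpha$ be an ordinal and let $n$, $k$, $t$ and $m$ be finite. The relation
\[S\rightarrow(top\,\alpha)^n_{k,t}\]
holds if for every $c:[S]^n\rightarrow k$ there is $X\subseteq S$ homeomorphic to $\alpha$ such that $c$ takes at most $t$ values on $[X]^n$.

The relation $S\rightarrow(top\,\alpha,m)^3$ holds if for every $c:[S]^3\rightarrow 2$, either there is a subspace homeomorphic to $\alpha$ all of whose triples have colour $0$, or there is an $m$-element set all of whose triples have colour $1$.
\end{definition}

\subsection{Trees}

We will index closed copies of countable ordinals by families of finite sets of natural numbers.

\begin{definition}
A \emph{tree} is a non-empty set $T\subseteq[\omega]^{<\omega}$ that is closed under taking initial segments and contains no infinite sequence in which each term is a proper initial segment of the next. For distinct $s,t\in T$, let $\Delta(s,t)$ be the least element of the symmetric difference of $s$ and $t$, and write $s\prec t$ if $\Delta(s,t)\in s$.
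\end{definition}

Being well-founded, a tree has an ordinal rank. If $\{l\}\in T$, then
\[T_l=\{t\setminus\{l\}:t\in T\setminus\{\emptyset\},\ \min t=l\}\]
is a tree of smaller rank. The order $(T,\prec)$ is the sum of the orders $(T_l,\prec)$, taken in increasing order of $l$, followed by the greatest element $\emptyset$. By induction on rank it is therefore a countable well-order.

\begin{definition}
Let $F=\{t_1\prec t_2\prec\dots\prec t_n\}$ be a non-empty subset of a tree $T$. For $1\leq i<n$ let $l_i=\Delta(t_i,t_{i+1})$ and $t_i^*=t_i\cap[0,l_i]$. We call $t_1^*,\dots,t_{n-1}^*$ the \emph{splitting nodes} of $F$, and we write
\[\Delta(F)=(l_1,\dots,l_{n-1}).\]
\end{definition}

\begin{lemma}\label{splitting}
In this notation, the following hold.
\begin{enumerate}
\item\label{splittingnodes}
Each $t_i^*$ is a member of $T$ with maximum $l_i$, and $t_1^*\prec\dots\prec t_{n-1}^*$.
\item
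If $1\leq i\leq j<n$, then the least of $l_i,\dots,l_j$ occurs exactly once among them.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $l_i\in t_i$, the set $t_i^*$ is an initial segment of $t_i$ with maximum $l_i$. It follows from the definition of $\prec$ that $t_i\preceq t_i^*\prec t_{i+1}$, which gives the first part.

If $l$ is the least of $l_i,\dots,l_j$, then $t_i,\dots,t_{j+1}$ all agree below $l$. Those that contain $l$ therefore precede those that do not, so only one consecutive pair differs at $l$.
\end{proof}

To count colours we will need trees for which the entries of $\Delta(F)$ are always distinct.

\begin{lemma}\label{thintrees}
Let $N\subseteq\omega$ be infinite and let $\alpha$ be a countable ordinal. Then there is a tree $T\subseteq[N]^{<\omega}$ of order type at least $\alpha$ in which distinct non-empty members have distinct maxima.
\end{lemma}

\begin{proof}
We use induction on $\alpha$. For $\alpha=0$ take $T=\{\emptyset\}$. Otherwise list the ordinals below $\alpha$ as $(\alpha_i)_{i\in\omega}$, allowing repetitions, and partition $N$ into infinite sets $\{l_0<l_1<\cdots\}$, $N_0$, $N_1,\dots$. Let $T^i$ be the tree given by the inductive hypothesis for $N_i\setminus[0,l_i]$ and $\alpha_i$. Then
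\[T=\{\emptyset\}\cup\{\{l_i\}\cup t:i\in\omega,\ t\in T^i\}\]
has the required property of maxima, and its order type exceeds every $\alpha_i$.
\end{proof}

\subsection{Ladders}

Both of our negative results use the following function.

\begin{definition}
For each ordinal $y$ of cofinality $\omega$, fix a cofinal subset $A_y\subseteq y$ of order type $\omega$, and let $A_y=\emptyset$ for every other $y$. For $x<y$ let
\[\hgt(x,y)=|A_y\cap x|\in\omega.\]
\end{definition}

\begin{lemma}\label{ladders}
The function $\hgt(x,y)$ is non-decreasing in $x$, and if $y$ has cofinality $\omega$ then it is unbounded as $x$ approaches $y$. If $y$ is a limit ordinal and $y<w$, then $\hgt(x,w)=\hgt(y,w)$ for all $x$ close to $y$.
\end{lemma}

\begin{proof}
The first sentence is immediate, and the second holds because $A_w\cap y$ is finite.
\end{proof}

\subsection{A simple example}

The next observation, for which we claim no novelty, shows why more than one colour has to be allowed.

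\begin{proposition}\label{simple}
$\beta\nrightarrow(top\,\omega^2+1)^3_{2,1}$ for every ordinal $\beta$.
\end{proposition}

\begin{proof}
Colour $x<y<w$ according to whether or not $\hgt(x,w)=\hgt(y,w)$. Let $X\subseteq\beta$ be homeomorphic to $\omega^2+1$, and let $w\in X^{(2)}$. Since $X$ is countable, $w$ has cofinality $\omega$. If we fix $x\in X\cap w$ and then take $y\in X$ close to $w$, the two values differ. If we fix $y\in X'\cap w$ and then take $x\in X$ close to $y$, they agree.
\end{proof}

The two kinds of triple arise from the two ways of adding a third point just below one of two given points. In general there are $m$ ways of adding a point just below one of $m$ given points, which leads to $(n-1)!$ kinds of $n$-element set. Our positive result says that on a suitable copy of $\alpha$, a finite colouring distinguishes nothing else.

\section{Statement of the theorem}

Here is the full form of our result, of which Theorem \ref{main} is a special case. Most of the work lies in part (\ref{canonicalpart}).

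\begin{theorem}[The topological Erd\H{o}s--Rado theorem for countable ordinals]\label{full}
In parts (\ref{canonicalpart}) and (\ref{finitepart}), let $\lambda$ be a supercompact cardinal and let $S\subseteq E^\lambda_\omega$ be stationary in $\lambda$.
\begin{enumerate}
\item\label{canonicalpart}
Let $\kappa<\lambda$ be a cardinal and let $c:[\lambda]^{<\omega}\rightarrow\kappa$. Then there is a function $h:\omega^{<\omega}\rightarrow\kappa$ with the following property. For every tree $T$ there is an order-preserving map $f:T\rightarrow S$ with closed range such that
\[c(f[F])=h(\Delta(F))\]
for every non-empty finite $F\subseteq T$.
\item\label{finitepart}
For every countable ordinal $\alpha$ and all positive integers $n$, $k$ and $m$,
\[S\rightarrow(top\,\alpha)^n_{k,(n-1)!}\qquad\text{and}\qquad S\rightarrow(top\,\alpha,m)^3.\]
\item\label{optimalpart}
For every ordinal $\beta$ and every $n\geq 2$, there is a colouring of $[\beta]^n$ with $(n-1)!$ colours that takes every value on every subspace homeomorphic to $\omega^{n-1}+1$.
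\item\label{necessarypart}
Suppose there is no inaccessible cardinal in $L$. Then for every ordinal $\beta$, there is a colouring of $[\beta]^3$ with three colours that takes every value on every subspace homeomorphic to $\omega^\omega\cdot 2+1$.
\end{enumerate}
\end{theorem}

The idea for part (\ref{canonicalpart}) is as follows. We send the top of $T$ to an ordinal $x=\sup_l\gamma_l$, and we embed $T_l$ into the interval $(\gamma_l,\gamma_{l+1})$. The top of the $l$th piece must resemble $x$ as seen from below $\gamma_l$. The $l$th piece must also be canonical as seen from all the later pieces, so the construction appears to have no first step. To get round this we use ultrafilters to predict the effect of the later pieces before they are chosen.

Resembling $x$ includes making the same predictions as $x$, which would make the definition of these ultrafilters circular. We therefore define a long sequence of them, each taking account only of its predecessors, and use a different one at each node of $T$. At the very end, a partition theorem for the indices removes the dependence on which ones were used.

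The ultrafilters are constructed in Sections \ref{decoratedsection} and \ref{hierarchysection}, and the embedding in Section \ref{embeddingsection}. Parts (\ref{optimalpart}) and (\ref{necessarypart}) are proved in Sections \ref{unavoidablesection} and \ref{independencesection}, which can be read separately. The pieces are put together in Section \ref{finalsection}.

\section{Proof of the theorem}

\subsection{Decorated ordinals and fine ultrafilters}\label{decoratedsection}

In Sections \ref{decoratedsection}--\ref{embeddingsection} we fix a supercompact cardinal $\lambda$ and an infinite cardinal $\Omega<\lambda$. We use the following standard facts \cite[Chapter 20]{jech}. The cardinal $\lambda$ is inaccessible and is a limit of measurable cardinals. Every $\lambda$-complete filter extends to a $\lambda$-complete ultrafilter. There is an elementary embedding $j:V\rightarrow M$ with critical point $\lambda$, where $M$ is a transitive class closed under sequences of length $2^\lambda$.

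By a \emph{colouring of} an ordinal $\delta$ we mean, in these sections, a function with domain $[\delta]^{<\omega}$. A colouring $e$ \emph{refines} a colouring $d$ if the domain of $e$ is contained in that of $d$, and there is a function $\pi$ such that $d=\pi\circ e$ on the domain of $e$.

\begin{definition}
A \emph{decorated ordinal} $p$ consists of an ordinal $x^p<\lambda$, a sequence
\[\Omega\leq\gamma^p_0<\gamma^p_1<\cdots\]
with supremum $x^p$, and colourings $e^p_l:[x^p+1]^{<\omega}\rightarrow\gamma^p_l$ for $l\in\omega$, such that $e^p_{l+1}$ refines $e^p_l$ for every $l$.
\end{definition}

Every decorated ordinal belongs to $V_\lambda$. If $\tau$ is inaccessible and $p\in V_\tau$, then $x^p<\tau$.

\begin{definition}
Let $l\in\omega$.
\begin{enumerate}
\item
Let $\tau\leq\lambda$ be inaccessible. An ultrafilter $U$ on $V_\tau$ is \emph{$l$-fine} if it is $\tau$-complete and, for every colouring $d$ of $\tau$ with fewer than $\tau$ values, $U$-almost every $q$ is a decorated ordinal such that $e^q_{l+1}$ refines $d$.
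\item
A set $C$ of decorated ordinals is \emph{$l$-rich} if for every colouring $d$ of $\lambda$ with fewer than $\lambda$ values, there is $q\in C$ such that $e^q_{l+1}$ refines $d$.
\end{enumerate}
\end{definition}

The next lemma is where supercompactness does its work.

\begin{lemma}\label{reflection}
Let $C$ be $l$-rich and let $\gamma<\lambda$. Then there is an inaccessible $\tau\in(\gamma,\lambda)$ and an $l$-fine ultrafilter on $V_\tau$ that contains $C\cap V_\tau$.
\end{lemma}

\begin{proof}
For each colouring $d$ of $\lambda$ with fewer than $\lambda$ values, let $C_d$ be the set of $q\in C$ such that $e^q_{l+1}$ refines $d$. These sets are non-empty. Since $\lambda$ is inaccessible, the product of fewer than $\lambda$ such colourings again has fewer than $\lambda$ values. So the sets $C_d$ generate a proper $\lambda$-complete filter on $V_\lambda$. Extend it to a $\lambda$-complete ultrafilter $U$, which is then $l$-fine and contains $C$.

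Let $j:V\rightarrow M$ be as above. By the closure of $M$ we have $V_{\lambda+1}\subseteq M$ and $U\in M$. Moreover $j$ fixes $\gamma$ and $\Omega$, and $j(C)\cap V_\lambda=C$. So in $M$, the cardinal $\lambda$ is an inaccessible in the interval $(j(\gamma),j(\lambda))$, and $U$ is an $l$-fine ultrafilter on $V_\lambda$ containing $j(C)\cap V_\lambda$. The lemma follows by elementarity.
\end{proof}

\subsection{A hierarchy of ultrafilters}\label{hierarchysection}

We first introduce the objects that index our predictions. They record, for each split of a finite set, its level and the ultrafilter to be used there.

\begin{definition}
A \emph{scheme} is a finite, possibly empty, sequence
\[\sigma=((l_1,r_1),\dots,(l_m,r_m))\]
with \emph{levels} $l_i\in\omega$ and \emph{labels} $r_1<\dots<r_m<\Omega$, such that whenever $i\leq j$, the least of $l_i,\dots,l_j$ occurs exactly once among them. For $k\in\omega$ and $\rho\leq\Omega$, let $\Sigma(k,\rho)$ be the set of schemes whose levels are all at least $k$ and whose labels are all less than $\rho$.
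\end{definition}

There are only $\Omega$ schemes. A non-empty $\sigma\in\Sigma(k,\rho)$ can be written uniquely as
\[\sigma=\sigma_0\cat(l,r)\cat\sigma_1,\]
where $l$ is its least level. We call this the \emph{decomposition} of $\sigma$. Note that $\sigma_0\in\Sigma(l+1,r)$ and $\sigma_1\in\Sigma(l+1,\rho)$.

We now define by recursion a decreasing sequence $(G_\rho)_{\rho\leq\Omega}$ of sets of decorated ordinals. At the same time, for $r<\Omega$, $p\in G_{r+1}$ and $l\in\omega$, we choose an inaccessible cardinal $\tau^p_{l,r}\in(\gamma^p_l,\gamma^p_{l+1})$ and an $l$-fine ultrafilter $U^p_{l,r}$ on $V_{\tau^p_{l,r}}$, such that almost every $q$ satisfies $q\in G_r$ and $\gamma^q_l=\gamma^p_l$.

Let $G_0$ be the set of all decorated ordinals, and take intersections at limit stages. Suppose that $G_\rho$ has been defined, together with the ultrafilters $U^p_{l,r}$ for $r<\rho$. The next three definitions describe the passage to $G_{\rho+1}$. The first two also apply when $\rho=\Omega$.

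\begin{definition}\label{productdefinition}
For $p\in G_\rho$ and $\sigma\in\Sigma(0,\rho)$, we define an ultrafilter $W^p_\sigma$ on $[x^p+1]^{<\omega}$ by recursion on the length of $\sigma$. If $\sigma$ is empty, then $W^p_\sigma$ is the principal ultrafilter concentrating on the singleton $\{x^p\}$. If $\sigma$ has decomposition $\sigma_0\cat(l,r)\cat\sigma_1$, then $A\in W^p_\sigma$ if and only if
\[\left\{q:\left\{u:\left\{v:u\cup v\in A\right\}\in W^p_{\sigma_1}\right\}\in W^q_{\sigma_0}\right\}\in U^p_{l,r}.\]
\end{definition}

Here $W^q_{\sigma_0}$ is defined for almost every $q$, because almost every $q$ lies in $G_r$ and the labels of $\sigma_0$ are less than $r$. The ultrafilter $W^p_\sigma$ does not depend on $\rho$.

If $\sigma\in\Sigma(k,\rho)$, then $W^p_\sigma$ is closed under intersections of $|\gamma^p_k|$ sets. This follows by induction on the length of $\sigma$, since $\tau^p_{l,r}>\gamma^p_l\geq\gamma^p_k$, and $\gamma^q_{l+1}>\gamma^q_l=\gamma^p_l$ for almost every $q$. We may therefore make the following definition.

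\begin{definition}
Let $p\in G_\rho$ and $\sigma\in\Sigma(k,\rho)$, and let $d$ be a colouring of an ordinal greater than $x^p$ with at most $|\gamma^p_k|$ values. The \emph{prediction} $d[p,\sigma]$ is the colouring of $x^p+1$ given by
\[d[p,\sigma](a)=d(a\cup u)\quad\text{for $W^p_\sigma$-almost every $u$}.\]
\end{definition}

The values of $d[p,\sigma]$ are among those of $d$, and for any function $\pi$ we have
\begin{equation}\label{naturality}
(\pi\circ d)[p,\sigma]=\pi\circ d[p,\sigma].
\end{equation}
If $\sigma$ has decomposition $\sigma_0\cat(l,r)\cat\sigma_1$ and $a\in[\gamma^p_l]^{<\omega}$, then applying Definition \ref{productdefinition} to the set $A=\{w:d(a\cup w)=d[p,\sigma](a)\}$ gives
\begin{equation}\label{iteration}
\bigl(d[p,\sigma_1]\bigr)[q,\sigma_0](a)=d[p,\sigma](a)\quad\text{for $U^p_{l,r}$-almost every $q$}.
\end{equation}

\begin{definition}
Let $\rho<\Omega$, $p\in G_\rho$ and $l\in\omega$. The \emph{table} of $p$ at $(l,\rho)$ is the function
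\[\theta^p_{l,\rho}:\Sigma(l+1,\rho)\times[\gamma^p_l]^{<\omega}\rightarrow\gamma^p_l,\qquad\theta^p_{l,\rho}(\sigma,a)=e^p_l[p,\sigma](a).\]
We call $q$ an \emph{$(l,\rho)$-copy} of $p$ if
\[q\in G_\rho,\qquad\gamma^q_l=\gamma^p_l,\qquad e^q_l\subseteq e^p_l\qquad\text{and}\qquad\theta^q_{l,\rho}=\theta^p_{l,\rho}.\]
We put $p$ into $G_{\rho+1}$ if for every $l\in\omega$ there is an inaccessible $\tau\in(\gamma^p_l,\gamma^p_{l+1})$ and an $l$-fine ultrafilter on $V_\tau$ for which almost every $q$ is an $(l,\rho)$-copy of $p$. In that case we choose such a cardinal and ultrafilter as $\tau^p_{l,\rho}$ and $U^p_{l,\rho}$.
\end{definition}

This completes the recursion. We next show that it does not die out. The point is that there are few possible tables, so we can prepare for all of them in advance.

\begin{lemma}\label{existence}
Let $S\subseteq E^\lambda_\omega$ be stationary, let $\kappa<\lambda$ and let $c:[\lambda]^{<\omega}\rightarrow\kappa$. Then there is $p\in G_\Omega$ with $x^p\in S$ and $e^p_0\subseteq c$.
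\end{lemma}

\begin{proof}
We construct ordinals $\gamma_0<\gamma_1<\dots<\lambda$ and colourings $E_l:[\lambda]^{<\omega}\rightarrow\gamma_l$, starting with $\gamma_0=\max\{\kappa,\Omega\}$ and $E_0=c$.

Suppose $\gamma_l$ and $E_l$ are given. For each $\rho<\Omega$ and each function $\theta:\Sigma(l+1,\rho)\times[\gamma_l]^{<\omega}\rightarrow\gamma_l$, let
\[C_{l,\rho,\theta}=\left\{q\in G_\rho:\gamma^q_l=\gamma_l,\ e^q_l\subseteq E_l,\ \theta^q_{l,\rho}=\theta\right\}.\]
If this set is $l$-rich, choose $\tau_{l,\rho,\theta}\in(\gamma_l,\lambda)$ for it as in Lemma \ref{reflection}. If it is not, choose a colouring $d_{l,\rho,\theta}$ of $\lambda$ with fewer than $\lambda$ values that witnesses this.

There are at most $2^{|\gamma_l|}<\lambda$ pairs $(\rho,\theta)$. Since $\lambda$ is inaccessible, there is an ordinal-valued colouring $E_{l+1}$ of $\lambda$, with range bounded in $\lambda$, that refines $E_l$ and every $d_{l,\rho,\theta}$. Let $b<\lambda$ be greater than $\gamma_l$, every $\tau_{l,\rho,\theta}$ and every value of $E_{l+1}$. We may take $\gamma_{l+1}$ to be any ordinal in $[b,\lambda)$.

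Fix all of these choices in advance for every possible finite sequence $(\gamma_0,\dots,\gamma_l)$, so that $b$ becomes a function of that sequence. The ordinals closed under this function contain a club, so one of them, $x>\gamma_0$, lies in $S$. As $x$ has cofinality $\omega$, we can carry out the construction so that $\sup_l\gamma_l=x$. Let $p$ be the decorated ordinal with $x^p=x$ and $\gamma^p_l=\gamma_l$, and with $e^p_l$ the restriction of $E_l$ to $[x+1]^{<\omega}$.

We show by induction on $\rho\leq\Omega$ that $p\in G_\rho$. Only the successor step needs an argument. Suppose $p\in G_\rho$ with $\rho<\Omega$, let $l\in\omega$ and put $\theta=\theta^p_{l,\rho}$. Then $p\in C_{l,\rho,\theta}$. This set must be $l$-rich, since otherwise $e^p_{l+1}$ would refine $d_{l,\rho,\theta}$, contrary to the choice of that colouring. Hence $\tau=\tau_{l,\rho,\theta}$ is defined and lies in $(\gamma_l,\gamma_{l+1})$, and some $l$-fine ultrafilter on $V_\tau$ contains $C_{l,\rho,\theta}\cap V_\tau$. Every $q$ in this last set has $x^q<\tau<x$, so $e^q_l\subseteq e^p_l$ and $q$ is an $(l,\rho)$-copy of $p$. Thus $p\in G_{\rho+1}$.
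\end{proof}

\subsection{Embedding labelled trees}\label{embeddingsection}

We now show that all of the predictions can be made to come true on a closed set.

\begin{definition}
A \emph{$\rho$-labelling} of a tree $T$ is an order-preserving map $r:T\setminus\{\emptyset\}\rightarrow\rho$, where $\rho\leq\Omega$. Given such a labelling and a non-empty finite $F\subseteq T$, with $\Delta(F)=(l_1,\dots,l_{n-1})$ and splitting nodes $t_1^*,\dots,t_{n-1}^*$, we let
\[\sigma(F)=\bigl((l_1,r(t_1^*)),\dots,(l_{n-1},r(t_{n-1}^*))\bigr).\]
\end{definition}

By Lemma \ref{splitting}, $\sigma(F)$ is a scheme.

\begin{lemma}\label{embedding}
Let $\rho\leq\Omega$, $p\in G_\rho$ and $k\in\omega$. Let $T$ be a tree of subsets of $[k,\omega)$ with a $\rho$-labelling $r$. Then there is an order-preserving map $f:T\rightarrow(\gamma^p_k,x^p]$ with closed range such that $f(\emptyset)=x^p$ and
\[e^p_k(a\cup f[F])=e^p_k[p,\sigma(F)](a)\]
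for every $a\in[\gamma^p_k]^{<\omega}$ and every non-empty finite $F\subseteq T$.
\end{lemma}

\begin{proof}
We use induction on the rank of $T$, for all $\rho$, $p$, $k$ and $r$ at once. Write $e=e^p_k$ and $\gamma_l=\gamma^p_l$, and let
\[\mathcal D=\{e\}\cup\{e[p,\sigma]:\sigma\in\Sigma(k,\rho)\}.\]
This is a set of at most $\Omega$ colourings of $x^p+1$, each with values in $\gamma_k$.

Fix $l$ with $\{l\}\in T$, and write $r_l=r(\{l\})$ and $\tau_l=\tau^p_{l,r_l}$. Choose $q_l\in V_{\tau_l}$ such that:
\begin{enumerate}
\item[(a)]
$q_l$ is an $(l,r_l)$-copy of $p$;
\item[(b)]
$e^{q_l}_{l+1}$ refines every member of $\mathcal D$;
\item[(c)]
$\bigl(e[p,\sigma_1]\bigr)[q_l,\sigma_0](a)=e[p,\sigma](a)$ whenever $a\in[\gamma_l]^{<\omega}$ and $\sigma\in\Sigma(k,\rho)$ has decomposition $\sigma_0\cat(l,r_l)\cat\sigma_1$.
\end{enumerate}
To see that this is possible, note that each individual requirement holds $U^p_{l,r_l}$-almost everywhere. For (a) this is the choice of the ultrafilter, for (b) it is $l$-fineness applied to the restriction of the colouring to $[\tau_l]^{<\omega}$, and for (c) it is (\ref{iteration}). There are at most $|\gamma_l|<\tau_l$ requirements, and the ultrafilter is $\tau_l$-complete.

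The tree $T_l$ consists of subsets of $[l+1,\omega)$. The map $t\mapsto r(\{l\}\cup t)$ is an $r_l$-labelling of it, since $\{l\}\cup t\prec\{l\}$ for non-empty $t\in T_l$. As $q_l\in G_{r_l}$, the inductive hypothesis applies to $r_l$, $q_l$, $l+1$ and $T_l$, and gives a map $f_l$. Its range is a closed subset of
\[(\gamma^{q_l}_{l+1},x^{q_l}]\subseteq(\gamma_l,\tau_l)\subseteq(\gamma_l,\gamma_{l+1}).\]

Having done this for each $l$, define $f(\emptyset)=x^p$ and $f(\{l\}\cup t)=f_l(t)$ for $t\in T_l$. Then $f$ is order-preserving, and its range is closed because $\sup_l\gamma_l=x^p$.

Suppose $F_0$ is a non-empty finite set of members of $T$ that all have minimum $l$. Then $\sigma(F_0)\in\Sigma(l+1,r_l)$, and it is equal to the scheme of the corresponding subset of $T_l$. So the defining property of $f_l$, together with (b) and (\ref{naturality}), gives
\begin{equation}\label{oneblock}
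d(a\cup f[F_0])=d[q_l,\sigma(F_0)](a)\quad\text{for all $d\in\mathcal D$ and $a\in[\gamma_l]^{<\omega}$}.
\end{equation}

We claim that if $l\geq k$, $a\in[\gamma_l]^{<\omega}$ and $F\subseteq T$ is a non-empty finite set of subsets of $[l,\omega)$, then
\[e(a\cup f[F])=e[p,\sigma(F)](a).\]
The case $l=k$ is the conclusion of the lemma. We prove the claim by induction on $|F|$, for all $l$ and $a$ at once.

If $F=\{\emptyset\}$, then both sides are equal to $e(a\cup\{x^p\})$. Otherwise, increasing $l$ if necessary, we may assume that $l=\min\bigcup F$. Let $F_0=\{t\in F:l\in t\}$ and $F_1=F\setminus F_0$.

Suppose first that $F_1$ is empty. Since $e^p_l$ refines $e$, we can write $e=\pi\circ e^p_l$. By (a) we also have $e=\pi\circ e^{q_l}_l$ on $[x^{q_l}+1]^{<\omega}$. Using (\ref{oneblock}), (\ref{naturality}) and the equality of tables in (a), we obtain
\begin{align*}
e(a\cup f[F])=e[q_l,\sigma(F)](a)&=\pi\bigl(\theta^{q_l}_{l,r_l}(\sigma(F),a)\bigr)\\
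&=\pi\bigl(\theta^p_{l,r_l}(\sigma(F),a)\bigr)=e[p,\sigma(F)](a).
\end{align*}

Suppose instead that $F_1$ is non-empty. Then $F_0$ precedes $F_1$, the splitting node between them is $\{l\}$, and $\sigma(F)$ has decomposition $\sigma(F_0)\cat(l,r_l)\cat\sigma(F_1)$. The members of $F_1$ are subsets of $[l+1,\omega)$, and $a\cup f[F_0]\in[\gamma_{l+1}]^{<\omega}$. Applying in turn the claim for $F_1$, equation (\ref{oneblock}) and (c), we obtain
\begin{align*}
e(a\cup f[F])&=e[p,\sigma(F_1)](a\cup f[F_0])\\
&=\bigl(e[p,\sigma(F_1)]\bigr)[q_l,\sigma(F_0)](a)\\
&=e[p,\sigma(F)](a).\qedhere
\end{align*}
\end{proof}

\subsection{Unavoidable colours}\label{unavoidablesection}

We turn to the negative results, for which no large cardinal is assumed. To extend Proposition \ref{simple}, we use ladders to attach an analogue of $\Delta(F)$ to any finite set of ordinals.

\begin{definition}
Let $u=\{x_1<\dots<x_m\}$ be a non-empty set of ordinals. We define a sequence $D(u)$ of $m-1$ natural numbers by recursion on $m$. If $m=1$, then $D(u)$ is empty. Otherwise let $l=\hgt(x_1,x_m)$, let
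\[u_0=\{x_i:i<m,\ \hgt(x_i,x_m)=l\}\qquad\text{and}\qquad u_1=u\setminus u_0,\]
and put $D(u)=D(u_0)\cat(l)\cat D(u_1)$.
\end{definition}

By Lemma \ref{ladders}, $u_0$ is a non-empty proper initial segment of $u$.

\begin{lemma}\label{insertion}
Let $u$ be a finite set of ordinals whose $i$th element $y$ has cofinality $\omega$. Then for all $x$ close to $y$, the sequence $D(u\cup\{x\})$ is obtained from $D(u)$ by inserting a new $i$th entry that is greater than all the others.
\end{lemma}

\begin{proof}
By Lemma \ref{ladders}, every $x$ close to $y$ has the following three properties: $u\cap[x,y)=\emptyset$; $\hgt(x,w)=\hgt(y,w)$ for every $w\in u$ above $y$; and $\hgt(x,y)$ exceeds every entry of $D(u)$. We show by induction on $|u|$ that these properties imply the conclusion, with $\hgt(x,y)$ as the new entry.

This is clear if $u=\{y\}$. Otherwise let $w=\max u$, and let $l$, $u_0$ and $u_1$ be as in the definition of $D(u)$. If $y\in u_0$, then $\hgt(x,w)=\hgt(y,w)=l$, and so
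\[D(u\cup\{x\})=D(u_0\cup\{x\})\cat(l)\cat D(u_1).\]
If $y\in u_1$, then $\hgt(x,w)>l$, by the second property when $y<w$ and by the third when $y=w$. So in this case
\[D(u\cup\{x\})=D(u_0)\cat(l)\cat D(u_1\cup\{x\}).\]
The three properties pass to whichever of $u_0$ and $u_1$ contains $y$, and the inductive hypothesis finishes the proof.
\end{proof}

\begin{theorem}\label{unavoidable}
Let $n\geq 2$ and let $X$ be a countable set of ordinals with $X^{(n-1)}\neq\emptyset$. Then each of the $(n-1)!$ relative orderings of $n-1$ distinct numbers is the relative ordering of $D(u)$ for some $u\in[X]^n$.
\end{theorem}

\begin{proof}
We show by induction on $m\in\{1,\dots,n\}$ that every relative ordering of $m-1$ distinct numbers is realised by some $m$-element set $u\subseteq X^{(n-m)}$. For $m=1$ this is the hypothesis.

Let $m<n$, and take an ordering of $m$ distinct numbers whose largest entry is in position $i$. Delete that entry, and realise what remains by an $m$-element set $u\subseteq X^{(n-m)}$. The $i$th element $y$ of $u$ is a limit of points of $X^{(n-m-1)}$, and it has cofinality $\omega$ since $X$ is countable. By Lemma \ref{insertion}, the given ordering is realised by $u\cup\{x\}$ for any $x\in X^{(n-m-1)}$ close to $y$.
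\end{proof}

\subsection{An independence result}\label{independencesection}

In this section we assume that there is no inaccessible cardinal in $L$, and we split one of the two colours of Proposition \ref{simple} in two. We do not assume that $V=L$. Our main tool is the global square principle, a proof of which can be found in Devlin's book \cite[Chapter VI]{devlin}. Call a limit ordinal $\delta$ \emph{$L$-singular} if its cofinality in $L$ is less than $\delta$.

\begin{theorem}[Jensen]
There is an assignment to each $L$-singular ordinal $\delta$ of a club $C_\delta\subseteq\delta$ with the following properties: $\otp(C_\delta)<\delta$; and if $\gamma<\delta$ is a limit point of $C_\delta$, then $\gamma$ is $L$-singular and $C_\gamma=C_\delta\cap\gamma$.
\end{theorem}

We extend this assignment by putting $C_{\gamma+1}=\{\gamma\}$ and $C_\omega=\omega$, and by letting $C_\delta$ be the interval $(\mu,\delta)$ when $\delta$ is the successor in $L$ of an infinite $L$-cardinal $\mu$. By our assumption, $C_\delta$ is now defined for every $\delta>0$.

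\begin{definition}[Todorcevic \cite{walks}]
For $x<w$, the \emph{walk} from $w$ to $x$ is the sequence $w=w_0>w_1>\dots>w_m=x$ given by $w_{i+1}=\min(C_{w_i}\setminus x)$. We write $\rho_2(x,w)=m$ for its number of steps. For $x\geq w$ we put $\rho_2(x,w)=0$.
\end{definition}

We need just one standard property of walks.

\begin{lemma}\label{walklemma}
Let $z<w$, where $z$ is a limit ordinal, and let $\delta$ be the term immediately before $z$ in the walk from $w$ to $z$. Then $z\in C_\delta$, and for all $x$ close to $z$, if $\rho_2(x,w)\leq\rho_2(z,w)$ then $x\in C_\delta$.
\end{lemma}

\begin{proof}
Let the walk be $w_0>\dots>w_m$, so that $\delta=w_{m-1}$ and $z\in C_\delta$. For $i<m-1$ we have $z\notin C_{w_i}$, so $C_{w_i}\cap z$ is bounded in $z$. If $x<z$ is above all of these bounds, then the walk from $w$ to $x$ also begins with $w_0,\dots,w_{m-1}$. It has at most $m$ steps only if its next term is $x$, in which case $x\in C_\delta$.
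\end{proof}

\begin{definition}
Let $R(\delta)=\otp(C_\delta)$ if $\delta$ is $L$-singular, and let $R(\delta)=0$ otherwise. Write $R^j$ for the $j$th iterate of $R$. Since $R(\delta)<\delta$ for all $\delta>0$, there is a least $j\in\omega$ with $R^j(\delta)=0$, which we call $N(\delta)$. For $x<w$ let
\[\varphi_w(x)=(N(x))\cat\bigl(\rho_2(R^j(x),R^j(w))\bigr)_{j<N(w)}.\]
\end{definition}

For fixed $w$, the values $\varphi_w(x)$ are sequences of natural numbers of the same finite length. We compare them coordinatewise.

\begin{theorem}\label{threecolours}
Suppose there is no inaccessible cardinal in $L$. For ordinals $x<y<w$ let
\[
c(\{x,y,w\})=
\begin{cases}
0,&\text{if $\hgt(x,w)\neq\hgt(y,w)$}\\
1,&\text{if $\hgt(x,w)=\hgt(y,w)$ and $\varphi_w(x)\leq\varphi_w(y)$}\\
2,&\text{otherwise}.
\end{cases}
\]
Then $c$ takes all three values on every set $X$ of ordinals that is homeomorphic to $\omega^\omega\cdot 2+1$.
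\end{theorem}

\begin{proof}
The set $X^{(\omega)}$ has two elements, say $z_0<w_0$. Colour $0$ occurs as in Proposition \ref{simple}. For colour $1$, take an increasing sequence in $X$ that converges to $z_0$ and on which $\hgt(\cdot,w_0)$ is constant. Every sequence of natural numbers has a non-decreasing subsequence. Applying this to each coordinate of $\varphi_{w_0}$ in turn, we find terms $x<y$ with $\varphi_{w_0}(x)\leq\varphi_{w_0}(y)$.

Suppose for contradiction that colour $2$ does not occur. By Lemma \ref{ladders}, it follows that whenever $z\in X'$ and $z<w\in X$,
\begin{equation}\label{semicontinuous}
\varphi_w(x)\leq\varphi_w(z)\quad\text{for all $x\in X$ close to $z$}.
\end{equation}
In particular there is $\gamma<z_0$ such that $N(x)\leq N(z_0)$ for every $x$ in $X_0=X\cap(\gamma,z_0]$. Thus $R^{N(z_0)}$ is identically zero on $X_0$.

We claim that for all $j,i\in\omega$ there is a set $Z\subseteq X_0$ with $Z^{(i)}\neq\emptyset$ on which $R^j$ is strictly increasing and continuous. Taking $j=N(z_0)$ and $i=1$ then gives the contradiction.

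We prove the claim by induction on $j$. For $j=0$ take $Z=X_0$. Assume the claim for $j$, and let $i\in\omega$. Choose $Z\subseteq X_0$ with $Z^{(i+3)}\neq\emptyset$ on which $g=R^j$ is strictly increasing and continuous. Note that $g$ maps $Z'$ into the limit ordinals.

We first find $z<w$ in $Z^{(i+1)}$ such that either
\begin{enumerate}
\item[(i)]
$g(z)$ is an $L$-cardinal, or
\item[(ii)]
the interval $[g(z),g(w)]$ contains no $L$-cardinal.
\end{enumerate}
As $Z^{(i+2)}$ is infinite, we can pick $z_1<w_1$ in it. If $g(z_1)$ is a limit of $L$-cardinals, then $z_1$ and $w_1$ satisfy (i). If it is not, then by continuity any $z<w$ in $Z^{(i+1)}$ close to $z_1$ satisfy (ii).

Let $\delta$ be the term immediately before $g(z)$ in the walk from $g(w)$ to $g(z)$. Since $g(w)>0$ we have $j<N(w)$. So by (\ref{semicontinuous}),
\[\rho_2(g(x),g(w))\leq\rho_2(g(z),g(w))\]
for all $x\in Z$ close to $z$. By Lemma \ref{walklemma} and the continuity of $g$, there is $\eta<z$ such that $g$ maps $Z_1=Z\cap(\eta,z]$ into $C_\delta$. For every $x\in Z_1'$, and in particular for $x=z$, the ordinal $g(x)$ is then a limit point of $C_\delta$ below $\delta$.

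It follows that $\delta$ is neither a successor ordinal nor $\omega$. Nor is it a successor cardinal of $L$. In case (i) this is because $C_\delta$ contains the $L$-cardinal $g(z)$, and in case (ii) it is because $g(z)<\delta\leq g(w)$. Hence $\delta$ is $L$-singular. By Jensen's theorem,
\[R^{j+1}(x)=R(g(x))=\otp(C_\delta\cap g(x))\quad\text{for all $x\in Z_1'$}.\]
The map $\xi\mapsto\otp(C_\delta\cap\xi)$ is strictly increasing and continuous on $C_\delta$, so $R^{j+1}$ is strictly increasing and continuous on $Z_1'$. Finally, $Z_1$ is a neighbourhood of $z$ in $Z$, so $z\in Z_1^{(i+1)}=(Z_1')^{(i)}$. Thus $Z_1'$ witnesses the claim for $j+1$ and $i$.
\end{proof}

If $\mathsf{ZFC}$ is consistent, then it is consistent that $L$ has no inaccessible cardinal. So the large cardinal hypothesis in Theorem \ref{main} cannot simply be replaced by a suitable choice of ordinal.

\subsection{Proof of the theorem}\label{finalsection}

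The last ingredient is the following classical result \cite[Chapter 10]{jech}, which we apply to the labels.

\begin{theorem}[Rowbottom]
Let $\Omega$ be a measurable cardinal, and let $g$ be a function on $[\Omega]^{<\omega}$ with fewer than $\Omega$ values. Then there is $H\subseteq\Omega$ of cardinality $\Omega$ such that $g$ is constant on $[H]^m$ for each $m\in\omega$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{full}]
We take the four parts in order.
\begin{enumerate}
\item
By enlarging $\kappa$ and refining $c$, we may assume that $\kappa$ is infinite and that $c(\{x\})$ determines whether or not $x\in S$. Let $\Omega$ be a measurable cardinal with $\kappa<\Omega<\lambda$, and let $p\in G_\Omega$ be given by Lemma \ref{existence}.

Whether a sequence with increasing labels is a scheme depends only on its levels. Call a sequence of levels \emph{admissible} if it comes from a scheme. For $r_1<\dots<r_m<\Omega$, let $g(\{r_1,\dots,r_m\})$ be the function that sends each admissible $(l_1,\dots,l_m)$ to
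\[c\bigl[p,((l_1,r_1),\dots,(l_m,r_m))\bigr](\emptyset).\]
Then $g$ has at most $2^\kappa<\Omega$ values. Let $H$ be given by Rowbottom's theorem. For admissible $(l_1,\dots,l_m)$, let $h(l_1,\dots,l_m)$ be the displayed value with the labels taken from $H$, and define $h$ arbitrarily elsewhere.

Let $T$ be a tree. Since it is a countable well-order, it has an $\Omega$-labelling with values in $H$. Apply Lemma \ref{embedding} with $\rho=\Omega$, $k=0$ and $a=\emptyset$. As $e^p_0\subseteq c$, we obtain an order-preserving map $f$ with closed range such that
\[c(f[F])=c[p,\sigma(F)](\emptyset)=h(\Delta(F))\]
for every non-empty finite $F\subseteq T$. In particular $c(\{f(t)\})=c(\{x^p\})$ for every $t\in T$. Since $x^p\in S$, the range of $f$ is contained in $S$.

\item
Let $c:[S]^n\rightarrow k$. Extend $c$ arbitrarily to a function $[\lambda]^{<\omega}\rightarrow k$, and let $h$ be given by part (\ref{canonicalpart}). Applying Ramsey's theorem once for each permutation, we find an infinite $N\subseteq\omega$ such that the value of $h$ on a sequence of $n-1$ distinct elements of $N$ depends only on their relative ordering.

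Take $T$ as in Lemma \ref{thintrees} for $N$ and $\alpha$, and take $f$ as in part (\ref{canonicalpart}). Let $F\in[T]^n$. By part (\ref{splittingnodes}) of Lemma \ref{splitting}, the entries of $\Delta(F)$ are the maxima of distinct members of $T$, so they are distinct elements of $N$. Hence $c$ takes at most $(n-1)!$ values on the $n$-element subsets of $f[T]$. The set $f[T]$ is closed and has order type at least $\alpha$, so it has an initial segment homeomorphic to $\alpha$. This proves the first relation.

For the second, let $n=3$ and $k=2$. If $h(l,l')=0$ for all distinct $l,l'\in N$, then the copy of $\alpha$ just found has colour $0$. If $h(l,l')=1$ whenever $l<l'$ in $N$, apply part (\ref{canonicalpart}) to the tree $\{\emptyset\}\cup\{\{l\}:l\in N\}$, in which $\Delta(F)$ is increasing for every triple $F$. If $h(l,l')=1$ whenever $l>l'$ in $N$, apply it to the tree of initial segments of an $m$-element subset of $N$, in which $\Delta(F)$ is decreasing for every triple $F$. In both of these cases we obtain at least $m$ points all of whose triples have colour $1$.

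\item
Colour $u\in[\beta]^n$ with the relative ordering of $D(u)$ if its entries are distinct, and with the increasing ordering otherwise. A subspace $X$ homeomorphic to $\omega^{n-1}+1$ is countable and has $X^{(n-1)}\neq\emptyset$, so Theorem \ref{unavoidable} applies.

\item
Restrict the colouring of Theorem \ref{threecolours} to $[\beta]^3$.\qedhere
\end{enumerate}
\end{proof}

\end{document}
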